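# Time reversal of diffusions with arbitrary jumps, and of Wright–Fisher models with arbitrary bottlenecks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Taylor described the stationary time reversal of an analytic diffusion on $[0,1]$ that jumps to the boundary at a constant rate. We give a pathwise construction of the reversal for every conservative diffusion on a Polish space and every bounded jump kernel. We make it explicit for Wright–Fisher models with any number of alleles and any number of bottleneck survivors. Consider a state that carries $k$ alleles, at which mutation produces the absent alleles at total rate $u$. The reversed process jumps off this state on arrival if $k-1+4u\ge2$, and according to a local time otherwise.

## 1. Known results and what is new

Hutzenthaler and Taylor [HT, Theorem 2.1] consider a diffusion on $[0,1]$ with analytic coefficients and variance vanishing linearly at the endpoints. At a constant rate it jumps to $0$ or $1$. This models two alleles and bottlenecks with one survivor. They show that the stationary reversal is a diffusion with modified drift which jumps off the boundary. It jumps on arrival at an endpoint that is inaccessible to the forward diffusion, and after an exponential amount of local time at an accessible one. Their proof uses Frobenius expansions and one-dimensional boundary theory.

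Colantoni, D'Ovidio and Pagnini [CDP] proved the analogous result for reflected Brownian motion on a half-line, reset to $0$. For processes without a diffusion part, Conforti and Léonard [CL] identify the reversed jump kernel, and Löpker and Palmowski [LP] observe that reversal can create forced jumps. In bottleneck models the jumps land on a null set of the stationary law, so no reversed jump rate exists. I know of no pathwise description for three or more alleles, or for more than one survivor.

This paper proves three results.

* **Theorem 1** constructs the reversal with no assumption of dimension, smoothness, ellipticity or reversibility. The jump rate may depend on the state, and the jump targets are arbitrary. In general a third jump mechanism is needed besides the two in [HT].
* **Theorem 2** determines the mechanism at every landing state of a multi-allele Wright–Fisher model, including the critical cases. It allows parent-dependent mutation and frequency-dependent selection. It also covers the neutral model with infinitely many alleles.
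* **Theorem 3** gives closed formulas for general one-dimensional diffusions and arbitrary bounded kernels. It contains [HT, Theorem 2.1] and the stationary theorem of [CDP].

Several ideas in the proof of Theorem 1 are classical. Reversal by $h$-transform goes back to Nagasawa [N]. Reading a homogeneous random measure in both time directions is due to Azéma [A] and Fitzsimmons [F]. The change of measure in §3.3 follows Föllmer [Fö]. The drift in Theorem 2(c) has the form familiar from [HP].

## 2. Results

### 2.1 The general theorem

Let $X$ be a conservative Borel right process with continuous paths on a Polish space $E$, for example a Feller diffusion. Let $N(x,dy)$ be a Borel kernel such that $\lambda(x)=N(x,E)$ is bounded. Without loss of generality $N(x,\{x\})=0$. Let $Y$ follow $X$ and jump from $x$ to $dy$ at rate $N(x,dy)$.

Let $\pi$ be an invariant probability for $Y$, take $Y$ stationary on $\mathbb R$, and put
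$$Z_t=Y_{(-t)-},\qquad t\ge0 .$$
Let $\zeta$ be the first jump time of $Z$. Define the *landing measure* $\nu=\pi N$ and a Markov kernel $\hat N$ by
$$\pi(dx)N(x,dy)=\nu(dy)\hat N(y,dx).$$

A *clock* is a continuous additive functional of $Y$. Precisely, it is a diffuse random measure $C$ on $\mathbb R$ such that, for Borel functionals $c_t$, we have $C(s,s+t]=c_t(Y_{s+r}:0\le r\le t)$ a.s. for each $s$ and $t$.

A clock $C$ and a Borel function $\varphi:E\to[0,1]$ form a *balanced pair* if the random measure $\kappa=C+\sum_t\varphi(Y_t)\delta_t$ satisfies
$$\mathbb E\int_{(0,1]}f(Y_t)\,\kappa(dt)=\nu(f)\qquad\text{for all Borel }f\ge0. \tag{1}$$

For a continuous path $w$ define the *survival factor*
$$G_t(w)=\exp\big(-c_t(w_{t-\cdot})\big)\prod_{0<s\le t}\big(1-\varphi(w_s)\big).$$
Along the processes below, the clock reading $c_t(w_{t-\cdot})$ has a version continuous in $t$, and we use that version.

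**Theorem 1.**

**(a)** A balanced pair exists, and all balanced pairs give the same $\kappa$. If $X$ is symmetric with respect to a $\sigma$-finite measure $m$ and $\pi\ll m$, then $\varphi$ can be taken to be the indicator of an $m$-polar set.

Now fix any balanced pair.

**(b)** There is a time-homogeneous Markov process $W$, the *free motion*, with $W_0\sim\pi$ and lifetime $\tau\in(0,\infty]$, such that $W$ is continuous and $G(W)>0$ on $[0,\tau)$, and
$$\mathbb E[F(W_{[0,t]});\,t<\tau]=\mathbb E\big[F(Z_{[0,t]})/G_t(Z);\,t<\zeta\big] \tag{2}$$
for all $t\ge0$ and $F\ge0$. It is never killed while $G$ is positive: a.s. on $\{\tau<\infty\}$, either $G_{\tau-}=0$, or $W_{\tau-}$ exists and $\varphi(W_{\tau-})=1$.

**(c)** Suppose $\pi=hm$, where $m$ is a $\sigma$-finite invariant measure of $X$. Let $\hat{\mathbf P}_y$ be the law of the $m$-stationary reversal of $X$ started at $y$; for symmetric $X$ this is the law of $X$. For each $t$ and $\pi$-a.e. $y$, the law of $W_{[0,t]}$ on $\{t<\tau\}$, given $W_0=y$, has $\hat{\mathbf P}_y$-density
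$$\frac{h(w_t)}{h(y)}\,\exp\Big(-\int_0^t\lambda(w_s)\,ds\Big)\frac{1_{\{G_t(w)>0\}}}{G_t(w)} . \tag{3}$$

**(d)** $Z$ has the law of the following process. Start from $\pi$ and run the free motion until
$$\sigma=\tau\wedge\inf\{t:G_t(W)\le U\},$$
where $U$ is independent and uniform on $(0,1)$. If $\sigma<\infty$, then $W_{\sigma-}$ exists. Jump to a point drawn from $\hat N(W_{\sigma-},\cdot)$ and start afresh from there.

Thus a backward jump is triggered in one of three ways:

1. The clock exceeds an independent $\mathrm{Exp}(1)$ variable.
2. The path arrives at $\{\varphi=1\}$, which forces a jump.
3. The path visits a point $y$ with $0<\varphi(y)<1$, and a coin with success probability $\varphi(y)$ succeeds.

By (a), the dichotomy of [HT] persists for all symmetric diffusions with $\pi\ll m$. In general it fails. Take unit-speed rotation on $\mathbb R/\mathbb Z$, reset to $0$ at a constant rate $\lambda>0$. Then $Y$ visits $0$ on average $\lambda/(1-e^{-\lambda})$ times per unit time, so $C=0$ and $\varphi=(1-e^{-\lambda})1_{\{0\}}$.

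### 2.2 Wright–Fisher models

Let $X$ have generator
$$L=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_ib_i\partial_i,\qquad a_{ij}(x)=x_i(\delta_{ij}-x_j),$$
in one of two settings.

**Model A ($d\ge2$ alleles).** Here $E=\{x\in[0,1]^d:\sum x_i=1\}$. The drift $b$ is Lipschitz, $\sum_i b_i=0$, and $b_j(x)\ge0$ when $x_j=0$. We assume that
$$u(x):=\sum_{j:\,x_j=0}b_j(x)$$
is positive at every boundary point. This covers every irreducible mutation matrix together with any Lipschitz frequency-dependent selection. The process $X$ is a Feller diffusion with core $C^2(E)$ [EK2, Theorem 8.2.8]. It is in general not reversible.

**Model B (infinitely many neutral alleles [EK1]).** Here $E=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$ and $b_i(x)=-\theta x_i/2$ with $\theta>0$. The generator acts on the algebra generated by $1$ and the sums $\sum_i x_i^n$, $n\ge2$. It is evaluated on $\{\sum x_i=1\}$ and extended by continuity. The process $X$ is a Feller diffusion, symmetric with respect to the Poisson–Dirichlet law $m$. For each $t>0$ it has a transition density with respect to $m$ that is bounded away from zero [E, GRSZ]. Put $u\equiv\theta/2$.

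Assume that all the measures $N(x,\cdot)$ are carried by one countable set of probability vectors, each with finitely many nonzero entries. The main example is a bottleneck in which a finite, possibly random, number of survivors refound the population, as in [GMS]. Survivors may be chosen selectively, and the rate may depend on the state.

For such a vector $z$, with $k(z)$ nonzero entries, put
$$D(z)=k(z)-1+4u(z),\qquad R_z(x)=8\Big(1-\sum_i\sqrt{z_ix_i}\Big),\qquad B_\varepsilon(z)=\{R_z\le\varepsilon\}.$$

**Theorem 2.** In both models, $X$ and $Y$ have unique invariant laws $m$ and $\pi$, and $\pi\ll m$. Let $\mathcal A=\{z:\nu\{z\}>0\}$.

**(a)** If $z\in\mathcal A$ and $D(z)<2$, the local time
$$\mathcal L^z_t=\lim_{\varepsilon\to0}\frac1{\pi(B_\varepsilon(z))}\int_0^t1_{B_\varepsilon(z)}(Z_s)\,ds$$
exists in $L^2$, locally uniformly in $t$. The same holds along $Y$.

**(b)** The following pair is balanced:
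$$C=\sum_{z\in\mathcal A,\ D(z)<2}\nu\{z\}\,\mathcal L^z,\qquad \varphi=1_{\{z\in\mathcal A:\ D(z)\ge2\}} .$$
So $Z$ follows the free motion (3) and jumps off $z\in\mathcal A$

* immediately on arrival if $D(z)\ge2$;
* at rate $\nu\{z\}$ per unit of $\mathcal L^z$ if $D(z)<2$.

The jump target has law $\pi(dx)N(x,\{z\})/\nu\{z\}$.

**(c)** In Model A, use the coordinates $x_1,\dots,x_{d-1}$. Then $\pi$ has a positive Lebesgue density, also written $\pi$, which lies in $W^{1,1}_{\rm loc}$ of the interior. For $C^2$ test functions with compact support in the interior, the free motion solves, up to its lifetime, the local martingale problem for
$$\tilde L=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_j\Big(-b_j+\frac1\pi\sum_i\partial_i(a_{ij}\pi)\Big)\partial_j .$$

The behaviour of the free motion at the faces of the simplex is fixed by (3). We do not claim that the interior martingale problem alone determines it.

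The classification in (b) reads as follows.

| Surviving alleles | Model A | Model B |
|---|---|---|
| $1$ | local time iff $u(z)<1/2$ | local time iff $\theta<1$ |
| $2$ | local time iff $u(z)<1/4$ | local time iff $\theta<1/2$ |
| $\ge3$ | always on arrival | always on arrival |

The result of [HT] is the top left entry with $d=2$. The threshold $\theta=1$ agrees with Schmuland's criterion [S] for Model B to hit states with finitely many alleles. Part (a) is a rigorous version of the occupation-time heuristic in the introduction of [HT].

### 2.3 One dimension

Let $X$ be a conservative diffusion on an interval $I$, regular in the interior, with generator $\frac{d}{dm}\frac{d}{ds}$. Suppose that each endpoint belonging to $I$ is either reflecting (possibly sticky) or an inaccessible entrance point. Let $I'$ be $I$ without its entrance endpoints. Write $\ell^z$ for local time, normalised as occupation density with respect to $m$.

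**Theorem 3.** Let $N$ be any bounded kernel and $\pi$ an invariant law of $Y$. Then $\pi=hm$, with $h$ positive and continuous on $I'$. The pair
$$C=\int_{I'}\frac{\ell^z}{h(z)}\,\nu(dz),\qquad\varphi=1_{I\setminus I'}$$
is balanced. The free motion is the diffusion with scale $h^{-2}ds$ and speed $h^2m$, reflected at the reflecting endpoints and run until it leaves $I'$.

To recover [HT, Theorem 2.1], take $\nu=\lambda\kappa_0\delta_0+\lambda\kappa_1\delta_1$ in their notation. Their speed measure is $\tilde m=h^2m$ and their local time is $\tilde L_i=\ell^i/h(i)^2$. At an accessible endpoint $i$, our clock therefore runs at rate
$$\lambda\kappa_ih(i)=\lim_{p\to i}\lambda\kappa_i\,\tilde m(p)/\pi(p)$$
per unit of $\tilde L_i$. This is their $r_i$. At an inaccessible endpoint the jump is immediate.

## 3. Proof of Theorem 1

Write $\mathbb P_y$ for the law of $Y$ started at $y$, and $Q_x$ for the law of $Z$ given $Z_0=x$.

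### 3.1 Existence of a balanced pair

The process $Y$ is again a Borel right process. We use three facts about such processes.

* A semipolar set is covered by countably many totally thin sets, each of which is visited a finite mean number of times per unit time [BG, §II.3].
* A finite measure that charges no semipolar set and no $\pi$-polar set is the Revuz measure, relative to $\pi$, of a positive continuous additive functional [FG].
* For an $m$-symmetric process, semipolar sets are $m$-polar [CF, §3.1].

Let $\rho(A)=\mathbb E\,\#\{t\in(0,1]:Y_t\in A\}$. Since $\nu(A)$ is the mean number of jumps landing in $A$ per unit time, $\nu\le\rho$. In particular $\nu$ charges no $\pi$-polar set of $Y$.

Semipolar sets are closed under countable unions, so there is a Borel set $B$, semipolar for $Y$, of maximal $\nu$-measure. The measure $\rho$ is $\sigma$-finite on $B$. Put $\varphi=d\nu/d\rho\in[0,1]$ on $B$ and $\varphi=0$ elsewhere. By maximality, $\nu|_{B^c}$ charges no semipolar set, so it is the Revuz measure of a clock $C$. Then (1) holds.

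Suppose that $X$ is $m$-symmetric and $\pi\ll m$. Since $X$ and $Y$ agree up to a positive time, $B$ is semipolar for $X$, hence $m$-polar. If $Y$ visited $B$ at a time that is not a jump time, then a path of $X$ started from $Y_q\sim\pi$, for some rational $q$, would hit $B$. This has probability zero. So $\rho=\nu$ on $B$, and we may take $\varphi=1_B$.

### 3.2 The jumps of $Z$

Fix any balanced pair. Let $(\mathcal G_t)$ be the usual augmentation of the filtration of $Z$. Since $Z_{t-}=Y_{-t}$,
$$K_t:=\kappa[-t,0)=C[-t,0]+\sum_{0<s\le t}\varphi(Z_{s-}).$$
The first term is adapted and continuous, and $\varphi(Z_-)$ is predictable. So $K$ is predictable, with $\mathbb EK_t=t\,\nu(E)<\infty$.

**Lemma 4.** (i) $K$ is the compensator of the process that counts the jumps of $Z$.

(ii) Let $T$ be the $n$th jump time of $Z$. On $\{T<\infty\}$, given $T$ and $Z_{[0,T)}$, the process $Z_{T+\cdot}$ has law $\int\hat N(Z_{T-},dx)\,Q_x$. The law of $Z_T$ is absolutely continuous with respect to $\pi$.

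*Proof.* Put $Y^+_t=(Y_{t+s})_{s\ge0}$ and $Y^-_t=(Y_{(t-s)-})_{s\ge0}$. Apply the strong Markov property at the jump times of $Y$, and then compensate these jumps, noting that $Y^-$ is predictable. By stationarity $Y_t^-$ has law $\int\pi(dx)Q_x$. For $\Phi\ge0$ this gives
$$\mathbb E\sum_{t\text{ jump of }Y}\Phi(t,Y^-_t,Y^+_t)=\int dt\int\nu(dy)\hat N(y,dx)\int Q_x(dw)\,\mathbb P_y(dw')\,\Phi(t,w,w'). \tag{4}$$
If $-t$ is a jump time of $Y$, then $Z_{[0,t)}$ and the event $\{T=t\}$ are functions of $(t,Y^+_{-t})$, while $Z_{t+\cdot}=Y^-_{-t}$. Also $\nu\hat N=\lambda\pi$. This proves (ii).

The measure $\kappa$ is optional for $Y$ and jointly stationary with $Y$. By the strong Markov property, the optional projection of $\Phi(t,Y_t^+)$ is $\mathbb E_{y}\Phi(t,Y)$ evaluated at $y=Y_t$. Hence, by (1),
$$\mathbb E\int\Phi(t,Y_t^+)\,\kappa(dt)=\int dt\int\nu(dy)\,\mathbb E_y\Phi(t,Y). \tag{5}$$
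This is the right side of (4) when $\Phi$ does not depend on $w$.

Let $A\in\sigma(Z_s:s\le r)$ and $r<r'$. The process $1_A1_{(r,r']}(t)$ is a measurable function of $(t,Y^+_{-t})$. By (4) and (5), it has the same expected integral against $dK$ as against the jumps of $Z$. Such processes generate the predictable $\sigma$-field up to evanescent sets. This proves (i). ∎

Compensators are unique, so (i) and stationarity show that $\kappa$ is unique. This completes the proof of (a).

### 3.3 The free motion

Apply Lemma 4(i) to the predictable process $1\{\varphi(Z_{t-})=1\}$. In a bounded interval, the times with $\varphi(Z_{t-})=1$ and the jump times among them have the same finite mean number. So a.s. every such time is a jump time. In particular, none precedes $\zeta$.

Put
$$J_t=1\{\zeta\le t,\ \varphi(Z_{\zeta-})<1\},\qquad K'_t=\int_{(0,t\wedge\zeta]}1\{\varphi(Z_{s-})<1\}\,dK_s .$$
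Then $K'$ is the compensator of $J$, its jumps are smaller than $1$, and $\mathbb EK'_\infty\le1$. Hence
$$G'_t=e^{-(K')^c_t}\prod_{s\le t}(1-\Delta K'_s)$$
is predictable and satisfies $G'_\infty>0$ a.s. It equals $G(Z)$ on $[0,\zeta)$.

Let $M=(1-J)/G'$. We have $d(1/G')=dK'/G'$, and $K'$ is constant after $\zeta$. Integration by parts gives
$$dM=(dK'-dJ)/G' .$$
The process $1/G'$ is predictable and càdlàg, hence locally bounded. So $M$ is a nonnegative local martingale of finite variation, with $M_0=1$.

For $n\ge2$ let $\sigma_n=n\wedge\inf\{t:G'_t\le1/n\}$. Then $\sigma_n\uparrow\infty$ a.s. The stopped process $M^{\sigma_n}$ is dominated by the integrable variable $n+M_{\sigma_n}$, so it is a uniformly integrable martingale. Therefore the measures $\mathbb P^{(n)}=M_{\sigma_n}\mathbb P$ on $\mathcal G_{\sigma_n}$ are consistent probabilities.

Let $\tau_n=\sigma_n\wedge\zeta$. Let $\xi_n$ consist of $\tau_n$, the continuous path $t\mapsto Z_{(t\wedge\tau_n)-}$, and the clock reading stopped at $\tau_n$. Each $\xi_n$ is $\mathcal G_{\sigma_n}$-measurable and takes values in a Polish space. By Kolmogorov's extension theorem there is a sequence $(\xi_n)$ whose terms up to index $n$ have their $\mathbb P^{(n)}$-law, for every $n$. Each term extends the previous one. Together they define a continuous path $W$, with a continuous clock reading, on $[0,\tau)$, where $\tau=\lim\tau_n$.

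By optional stopping,
$$\mathbb E[F(W_{[0,t]});\,t<\tau_n]=\mathbb E[F(Z_{[0,t]})M_t;\ t<\sigma_n\wedge\zeta].$$
Letting $n\to\infty$ gives (2). The same identity holds when $F$ also depends on the clock reading. So the reading is given by the functionals $c_t$, and $G(W)>0$ on $[0,\tau)$. Taking $t=0$ shows that $\tau>0$ and $W_0\sim\pi$. Since $Z$ is a stationary Markov process and $G$ is multiplicative, (2) shows that $W$ is time-homogeneous Markov.

Under $\mathbb P^{(n)}$ we have $J_{\sigma_n}=0$. So on $\{\tau<\infty\}$, for each $n>\tau$, one of two things happens:

* the path of $\xi_n$ ends at a point where $\varphi=1$; or
* $0<G_{\tau_n}\le1/n$.

In the first case $\tau=\tau_n$, because $G>0$ on $[0,\tau)$. Then $W_{\tau-}$ exists and $\varphi(W_{\tau-})=1$. If the second case holds for all $n>\tau$, then $(\tau_n)$ is not eventually constant and $G_{\tau-}=0$. This proves (b).

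For (c), let $\mathbf P_x$ be the law of $X$. The event $\{t<\zeta\}$ says that $Y$ has no jump in $[-t,0)$. Hence
$$\mathbb E[F(Z_{[0,t]});t<\zeta]=\mathbf E_m\big[h(X_0)e^{-\int_0^t\lambda(X_s)ds}F(X_{t-\cdot})\big]=\hat{\mathbf E}_m\big[h(X_t)e^{-\int_0^t\lambda(X_s)ds}F(X_{[0,t]})\big].$$
Insert this in (2) and condition on the starting point to obtain (3).

### 3.4 Reconstruction

Since $G$ is nonincreasing and right-continuous, $\{t<\sigma\}=\{t<\tau,\ U<G_t\}$. By (2),
$$\mathbb E[F(W_{[0,t]});t<\sigma]=\mathbb E[F(W_{[0,t]})G_t(W);t<\tau]=\mathbb E[F(Z_{[0,t]});t<\zeta].$$
So $W$ killed at $\sigma$ has the law of $Z$ killed at $\zeta$. The same holds conditionally on $\pi$-a.e. starting point. In particular $W_{\sigma-}$ exists when $\sigma<\infty$.

Lemma 4(ii) and induction now show that the first $n$ segments of the constructed process have the same joint law as those of $Z$. The restart laws are absolutely continuous with respect to $\pi$, so exceptional starting points play no role. The jump times of $Z$ do not accumulate, and (d) follows. ∎

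We record one identity for later use. Let $V_\alpha$ be the resolvent of $X$, with $\alpha>\|\lambda\|_\infty$. For bounded Borel $f$ and $g=V_\alpha f$, the process
$$g(Y_t)-\int_0^t(\alpha g-f+Ng-\lambda g)(Y_s)\,ds$$
is a martingale. Taking stationary expectations gives
$$\pi=\mu V_\alpha,\qquad \mu:=(\alpha-\lambda)\pi+\nu . \tag{6}$$

## 4. Proof of Theorem 2

### 4.1 Invariant laws

In Model B, the transition kernel of $Y$ at time $1$ dominates a positive multiple of $m$. So $Y$ has a unique invariant law $\pi$, and $\pi\ll m$ by (6).

In Model A, apply Dynkin's formula to $f_\varepsilon(x)=\varepsilon(1-e^{-x_j/\varepsilon})$. As $\varepsilon\to0$, we have $f_\varepsilon\to0$ uniformly and $Lf_\varepsilon\to b_j1_{\{x_j=0\}}$ boundedly. Summing over $j$ gives $\mathbb E_x\int_0^tu(Y_s)\,ds=0$. So $Y$, and likewise $X$, spends no time on the boundary.

Let $O$ be an open ball whose closure lies in the interior, and let $\alpha=1+\|\lambda\|_\infty$. In the interior $X$ is locally uniformly elliptic, so $V_\alpha(x,O)>0$ for every $x\in E$. This function of $x$ is lower semicontinuous on a compact space, hence bounded away from zero. Moreover, $X$ killed on leaving a slightly larger ball has a positive continuous transition density. Hence
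$$V_\alpha^2(x,\cdot)\ge c_O\,\mathrm{Leb}|_O\qquad\text{for all }x\in E,$$
with $c_O>0$. The $1$-resolvent of $Y$ dominates $V_\alpha$. By Doeblin's theorem, $Y$ has a unique invariant law $\pi$, and $\pi\ge c_O\,\mathrm{Leb}|_O$.

In the interior, $\pi$ solves the distributional equation
$$\tfrac12\sum_{i,j}\partial_i\partial_j(a_{ij}\pi)=\operatorname{div}(b\pi)+\lambda\pi-\nu .$$
The operator on the left is elliptic with smooth coefficients. For $p>1$ close to $1$, finite measures lie in the Sobolev space $H^{-1/2,p}_{\rm loc}$. So the right side lies in $H^{-3/2,p}_{\rm loc}$, and elliptic regularity gives $\pi\in L^p_{\rm loc}$. The right side then lies in $H^{-1,p}_{\rm loc}$, so $\pi\in W^{1,p}_{\rm loc}$.

Thus $\pi$ is equivalent to Lebesgue measure. So is $m$, which is the case $N=0$.

### 4.2 A squared Bessel coordinate

Fix $z\in\mathcal A$. Write $R=R_z$, $D=D(z)>0$, $B_\varepsilon=B_\varepsilon(z)$, and $\Phi(x)=\sum_i\sqrt{z_ix_i}$. The function $R$ is continuous, and
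$$R(x)\ge4\sum_i(\sqrt{x_i}-\sqrt{z_i})^2 .$$
So $|x_i-z_i|\le\sqrt{R(x)}$ for all $i$.

In Model A, $\Phi$ is smooth near $z$. The quadratic variation of $\Phi(X)$ has rate
$$\sum_ix_i(\partial_i\Phi)^2-\Big(\sum_ix_i\partial_i\Phi\Big)^2=\tfrac14(1-\Phi^2).$$
By Itô's formula, while $X$ is near $z$, the process $R(X)$ has drift $\beta(X)$ and quadratic variation rate $\gamma(X)$, where
$$\beta(x)=\sum_{i:\,z_i>0}\sqrt{z_i/x_i}\,\big(1-x_i-4b_i(x)\big)=D+O(\sqrt R),\qquad\gamma=4R\Big(1-\frac R{16}\Big). \tag{7}$$
Here we used $\sum_{i:z_i>0}b_i(z)=-u(z)$, which holds in both models.

Formula (7) also holds in Model B. Let $f$ be a polynomial with $f(0)=f'(0)=f''(0)=0$. Then $\sum_if(X_i)$ has drift and quadratic variation rate
$$\tfrac12\sum_ix_i\big[(1-x_i)f''(x_i)-\theta f'(x_i)\big],\qquad\sum_ix_if'(x_i)^2-\Big(\sum_ix_if'(x_i)\Big)^2 .$$
Because $\sum x_i\le1$, these expressions and $\sum_i f(x_i)$ converge uniformly on $E$ under $C^2$ approximation of $f$. So the formulas hold for every $f\in C^2[0,1]$ vanishing near $0$. Choose such an $f$ with $f(v)=\sqrt{z_iv}$ near each nonzero value $z_i$. Then $\sum_if(x_i)=\Phi(x)$ near $z$, and (7) follows.

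### 4.3 The case $D\ge2$

**Lemma 5.** If $D\ge2$, then from any starting point $X$ a.s. avoids $z$ at all positive times.

*Proof.* By (7) there are $c,r_0>0$ such that $4R\beta/\gamma\ge2-c\sqrt R$ on $\{0<R\le r_0\}$. Let
$$g(r)=\int_r^{r_0}v^{-1}e^{c\sqrt v}\,dv .$$
Then $g'<0$ and $2rg''=(-2+c\sqrt r)g'$. So on $\{0<R<r_0\}$ the drift of $g(R(X))$ is
$$\frac{\gamma}{4R}\,g'(R)\Big(\frac{4R\beta}{\gamma}-2+c\sqrt R\Big)\le0 .$$
Since $g(0+)=\infty$, optional stopping shows that $R(X)$, started in $(0,r_0)$, cannot reach $0$ before $r_0$. By path continuity and the strong Markov property, $X$ never hits $z$ from $x\ne z$.

Finally, $X$ cannot stay at $z$ throughout an interval, because $\gamma(z)=0<\beta(z)$. The Markov property at rational times therefore handles the starting point $z$. ∎

### 4.4 The case $D<2$

**Lemma 6.** If $D<2$, then $\pi(B_\varepsilon)^{-1}\int_0^t1_{B_\varepsilon}(Y_s)\,ds$ converges in $L^2$, locally uniformly in $t$. The limit is a clock carried by $\{t:Y_t=z\}$, with mean $1$ per unit time.

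*Proof.* Let $T=\inf\{t\ge0:Y_t=z\}$, and define
$$\psi(x)=\mathbb E_xe^{-T},\qquad U_\varepsilon(x)=\mathbb E_x\!\int_0^\infty\! e^{-t}1_{B_\varepsilon}(Y_t)\,dt,\qquad U^0_\varepsilon(x)=\mathbb E_x\!\int_0^T\! e^{-t}1_{B_\varepsilon}(Y_t)\,dt .$$
The strong Markov property gives $U_\varepsilon=U^0_\varepsilon+\psi\,U_\varepsilon(z)$. We first show that $U^0_\varepsilon$ is uniformly negligible compared with $U_\varepsilon(z)$.

Fix $0<p<1-D/2$. By (7) there are positive constants $r_0,c_1,c_2,c_3$ such that $c_1\le\beta\le c_2$ on $\{R\le r_0\}$, and such that on $\{0<R\le r_0\}$ the drift of $R^p$ satisfies
$$pR^{p-1}\big[\beta-2(1-p)(1-R/16)\big]\le-c_3R^{p-1}.$$

*Step 1: $\|U^0_\varepsilon\|_\infty=O(\varepsilon)$.* Let $S$ be the first time at which $Y$ jumps or $R(Y)$ reaches $r_0$. For $x\in B_\varepsilon$ with $\varepsilon<r_0$, optional stopping gives
$$r_0^p\,\mathbb P_x(S\le T,\text{ no jump at }S)+c_3\,\mathbb E_x\int_0^{S\wedge T}R(Y_t)^{p-1}dt\le\varepsilon^p .$$
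The probability of a jump by time $S\wedge T$ is at most $\|\lambda\|_\infty\mathbb E_x(S\wedge T)$. So, uniformly in $x\in B_\varepsilon$,
$$\mathbb E_x(S\wedge T)+\mathbb P_x(S\le T)=O(\varepsilon^p),\qquad\mathbb E_x\int_0^{S\wedge T}1_{B_\varepsilon}(Y_t)\,dt\le\varepsilon/c_3 .$$
In particular $\inf_{B_\varepsilon}\psi\ge1-O(\varepsilon^p)$.

Stopping at the first entrance into the closed set $B_\varepsilon$ shows that $\|U^0_\varepsilon\|_\infty=\sup_{B_\varepsilon}U^0_\varepsilon$. The strong Markov property at $S$ then gives
$$\|U^0_\varepsilon\|_\infty\le\varepsilon/c_3+O(\varepsilon^p)\|U^0_\varepsilon\|_\infty ,$$
which proves Step 1.

*Step 2: $U_\varepsilon(z)\ge c\,\varepsilon^{1-p}$ for some $c>0$ and all small $\varepsilon$.* Start from $z$, and let $S_\varepsilon$ be the first time at which $Y$ jumps or $R(Y)$ reaches $\varepsilon$. Put
$$e_\varepsilon=\mathbb E_z\int_0^{S_\varepsilon}e^{-t}dt,\qquad q_\varepsilon=\mathbb E_z[e^{-S_\varepsilon};\text{ no jump at }S_\varepsilon].$$
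Since $\beta\ge c_1$, we have $e_\varepsilon\le\mathbb E_zS_\varepsilon\le\varepsilon/c_1$. Therefore
$$q_\varepsilon\ge1-(1+\|\lambda\|_\infty)e_\varepsilon=1-O(\varepsilon).$$
Itô's formula for $e^{-t}R$ gives $\varepsilon q_\varepsilon\le c_2e_\varepsilon$. The strong Markov property at $S_\varepsilon$ gives
$$U_\varepsilon(z)\ge e_\varepsilon+q_\varepsilon\Big(\inf_{B_\varepsilon}\psi\Big)U_\varepsilon(z)\ge\varepsilon q_\varepsilon/c_2+\big(1-O(\varepsilon^p)\big)U_\varepsilon(z),$$
which proves Step 2.

*Step 3: convergence.* By Steps 1 and 2, $\psi_\varepsilon:=U_\varepsilon/U_\varepsilon(z)$ converges uniformly to $\psi$. We now use a standard energy estimate. Put
$$A^\varepsilon_t=U_\varepsilon(z)^{-1}\int_0^t1_{B_\varepsilon}(Y_s)\,ds,\qquad I^\varepsilon_t=\int_0^te^{-s}dA^\varepsilon_s .$$
By the Markov property,
$$\mathbb E(I^\varepsilon_\infty-I^\delta_\infty)^2=2\,\mathbb E\!\int_0^\infty\! e^{-2t}(\psi_\varepsilon-\psi_\delta)(Y_t)\,d(A^\varepsilon-A^\delta)_t\le2\|\psi_\varepsilon-\psi_\delta\|_\infty\big(\|\psi_\varepsilon\|_\infty+\|\psi_\delta\|_\infty\big).$$
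The process $I^\varepsilon_t+e^{-t}\psi_\varepsilon(Y_t)$ is the martingale closed by $I^\varepsilon_\infty$. By Doob's inequality, $I^\varepsilon$ converges in $L^2$, uniformly in $t$. Hence $A^\varepsilon$ converges in $L^2$, locally uniformly, and its limit is continuous and additive.

Moreover,
$$\pi(B_\varepsilon)/U_\varepsilon(z)=\pi(\psi_\varepsilon)\to\pi(\psi),$$
and $\pi(\psi)>0$ because $\nu\{z\}>0$. So the functionals in the lemma converge to a clock with mean $1$ per unit time.

On a compact time interval where $Y$ and $Y_-$ avoid $z$, the process $A^\varepsilon$ is constant for small $\varepsilon$. The limit is diffuse and the jump times are countable, so the limit is carried by $\{Y=z\}$. ∎

Lemma 6 and stationarity give Theorem 2(a).

The sum $C$ in (b) has finite mean, so it is a clock. Its contribution to (1) is $\nu$ restricted to $\{D<2\}$. By Lemma 5, $Y$ visits the countable set $\{z\in\mathcal A:D(z)\ge2\}$ only when a jump lands there. So $\varphi$ contributes the rest of $\nu$. The pair is balanced, and Theorem 1 gives (b).

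### 4.5 The drift in Model A

Let $f\in C^2$ have compact support in the interior. Define the finite signed measures
$$\eta=f\pi,\qquad\chi=(\tilde Lf)\pi-f\nu .$$
For $v\in C^2(E)$, stationarity gives $\pi\big((L-\lambda)(fv)\big)+\nu(fv)=0$. Expand
$$L(fv)=fLv+vLf+\nabla f\cdot a\nabla v$$
and integrate the last term by parts, using $\pi\in W^{1,1}_{\rm loc}$. Since $\tilde Lf=-Lf+\pi^{-1}\operatorname{div}(\pi a\nabla f)$, we obtain
$$\eta\big((L-\lambda)v\big)=\chi(v).$$

Because $C^2(E)$ is a core, it follows that
$$\eta\big((\alpha-\lambda)V_\alpha g-g\big)=\chi(V_\alpha g)$$
for all $\alpha>0$ and continuous $g$, and hence for all bounded Borel $g$.

Let $P^\lambda_t$ and $V^\lambda_\alpha$ be the semigroup and resolvent of $X$ killed at rate $\lambda$. Replace $g$ by $g-\lambda V_\alpha^\lambda g$, and use $V_\alpha(g-\lambda V^\lambda_\alpha g)=V^\lambda_\alpha g$. This gives $\eta(\alpha V^\lambda_\alpha g-g)=\chi(V^\lambda_\alpha g)$. For continuous $g$, Laplace inversion yields
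$$\eta(P^\lambda_tg)-\eta(g)=\int_0^t\chi(P^\lambda_sg)\,ds . \tag{8}$$

Consider the continuous process
$$H_t=f(Z_{(t\wedge\zeta)-})-f(Z_0)-\int_0^{t\wedge\zeta}\tilde Lf(Z_s)\,ds .$$
By stationarity and (4),
$$\mathbb E[g(Z_0)H_t]=\eta(P^\lambda_tg)+\int_0^t\nu(fP^\lambda_sg)\,ds-\eta(g)-\int_0^t\pi(\tilde Lf\cdot P^\lambda_sg)\,ds .$$
This vanishes by (8). On $\{s<\zeta\}$, the increment $H_{s+t}-H_s$ is $H_t$ evaluated on $Z_{s+\cdot}$, and otherwise it is zero. The Markov property of $Z$ therefore shows that $H$ is a martingale.

The process $M$ of §3.3 has finite variation and $H$ is continuous, so $[H,M]=0$. Hence $H^{\sigma_n}$ remains a local martingale under $\mathbb P^{(n)}$ for every $n$. This proves (c). ∎

## 5. Proof of Theorem 3

We use the following classical facts [IM, Chapters 4–5].

* $X$ is $m$-symmetric and never visits an entrance endpoint at a positive time.
* $V_\alpha(x,dy)=g_\alpha(x,y)\,m(dy)$, where $g_\alpha(x,\cdot)$ is continuous on $I'$ and $0<g_\alpha(x,y)\le g_\alpha(y,y)$ for $x\in I$, $y\in I'$. The diagonal $g_\alpha(y,y)$ is continuous on $I'$.
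* $g_\alpha(x,z)=\mathbf E_x\int_0^\infty e^{-\alpha t}d\ell^z_t$.
* The function $v=g_\alpha(x,\cdot)$ satisfies $d(dv/ds)=\alpha v\,dm-\delta_x$ on $I'$, where $dv/ds$ is set to zero beyond a reflecting endpoint.

By (6), $\pi=hm$ with $h(y)=\int g_\alpha(x,y)\,\mu(dx)$. This function is positive and continuous on $I'$, and
$$d(dh/ds)=\alpha h\,dm-d\mu=\lambda h\,dm-d\nu\qquad\text{on }I'. \tag{9}$$

Fix $z\in I'$ and put $g=g_\alpha(\cdot,z)$. The process
$$g(Y_t)+\ell^z_t-\int_0^t(\alpha g+Ng-\lambda g)(Y_s)\,ds$$
is a martingale. Taking stationary expectations gives $\mathbb E\,\ell^z_1=\mu(g)=h(z)$. So $C$ contributes $\nu|_{I'}$ to (1). Entrance endpoints are visited only when a jump lands there, so $\varphi$ contributes the rest of $\nu$. The pair is balanced.

Local times are unchanged when a path is reversed. By (9), the density (3) of the free motion with respect to the law of $X$ is
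$$\frac{h(X_t)}{h(X_0)}\exp\Big(-\int_{I'}\frac{\ell^z_t}{h(z)}\,d\frac{dh}{ds}(z)\Big). \tag{10}$$

To identify this process, pass to natural scale. Then $X$ is a time change of a Brownian motion $B$ with generator $d^2/dx^2$, reflected at the reflecting endpoints. The time change is the inverse of $\int\ell^z_t(B)\,m(dz)$, and (10) is the time change of the same functional of $B$.

Stop on leaving a compact subinterval of $I'$. By the Itô–Tanaka formula, this functional of $B$ is the stochastic exponential of $\int(h'/h)(B)\,dB^{\circ}$, where $B^\circ$ is the martingale part of $B$. The endpoint convention in (9) accounts for the reflection terms. By Girsanov's theorem, weighting by this exponential changes the generator to
$$f''+2(h'/h)f'=h^{-2}(h^2f')',$$
with the same reflection.

This diffusion has scale $h^{-2}dx$ and speed $h^2dx$. Its local times with respect to its speed measure are $\ell^z/h(z)^2$. Since
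$$\int\ell^z\,m(dz)=\int\frac{\ell^z}{h(z)^2}\,h(z)^2\,m(dz),$$
the time change turns it into the diffusion with scale $h^{-2}dx$ and speed $h^2m$. Letting the subinterval increase to $I'$ identifies the law of the free motion on $\{t<\tau\}$ for every $t$. ∎
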